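\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\iso}{\cong}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\begin{document}

\title{Surfaces dominated by varieties with good reduction}
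\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 14G20, 14J17}
\keywords{Good reduction, simultaneous resolution, log terminal singularities}

\begin{abstract}
We determine which surfaces over $\mathbb{C}((t))$ are dominated, after a finite
extension of the ground field, by a variety with good reduction. Up to birational
equivalence, they are the surfaces having a $\Q$-Gorenstein model whose special
fiber has only quotient singularities.

We first show, in every dimension, that log terminal reduction descends along
dominant rational maps to varieties with semiample canonical bundle. We then show,
in every characteristic, that a projective family of surfaces with rational double
points has, after base change, a double cover with a projective simultaneous
resolution. The two results together give the classification. In particular, a
surface of general type is potentially dominated by a variety with good reduction
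exactly when its stable limit is normal with quotient singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer
$t$, and algebraically closed residue field $k$. A smooth projective variety over
$K$ has \emph{good reduction} if it is the generic fiber of a smooth
\emph{projective} $R$-scheme. A property holds \emph{potentially} if it holds after
some finite extension of $K$. We study the following problem: which varieties are
potentially dominated by a variety with good reduction?

\subsection{Log terminal reduction}

For curves and abelian varieties the answer is classical. A quotient of an abelian
variety with good reduction has good reduction, by Serre-Tate \cite{ST}. A curve of
genus at least two that is covered by a curve with good reduction has good
reduction; this goes back to Lange, and is proved in general by Liu-Lorenzini
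\cite{LL}.

The corresponding statement for surfaces is false. Liedtke-Matsumoto \cite{LM} give
an Enriques surface that does not have potentially good reduction, although its K3
cover has good reduction. Our first result identifies a weaker property that does
descend.

Suppose $\mathrm{char}(k)=0$. We say that $X$ has \emph{log terminal reduction} if
it is the generic fiber of a normal, flat, projective $R$-scheme $\X$ such that
$K_{\X/R}$ is $\Q$-Cartier and the special fiber $X_k$ is normal with klt
singularities. For a curve this means good reduction. For a surface the condition
on $X_k$ is that it have only quotient singularities. The following is proved in
Section \ref{ss:descent}.

\begin{BigThm}\label{Big A}
Assume $\mathrm{char}(k)=0$. Let $Y\dashrightarrow X$ be a dominant rational map of
smooth projective varieties over $K$, and suppose $K_X$ is semiample. If $Y$ has
log terminal reduction, then $X$ has potentially log terminal reduction.
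\end{BigThm}

The proof compares the weight functions of Kontsevich-Soibelman \cite{KS} and
Musta\c{t}\u{a}-Nicaise \cite{MN} on $X$ and $Y$. It also uses the minimal models
of Koll\'ar-Nicaise-Xu \cite{KNX}.

\subsection{Projective simultaneous resolutions}

To prove a converse one must construct covers with good reduction. There is already
a difficulty when the special fiber is a surface with rational double points. The
theorem of Brieskorn and Artin \cite{artin} then provides a simultaneous resolution
after base change, but only as an algebraic space. In general no line bundle on the
family is positive on the exceptional curves. Matsumoto \cite{matsumoto} gives K3
surfaces for which algebraic spaces cannot be avoided.

Our second result (Theorem \ref{Thm:double} below) is that a double cover removes
this difficulty. There is no restriction on the characteristics of $k$ and $K$, or
on the types of the singular points.

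\begin{BigThm}\label{Big B}
Let $\X$ be a flat projective $R$-scheme whose generic fiber is smooth, and whose
special fiber is an integral surface with only rational double points. After a
finite extension of $K$ there are morphisms
\[
\Y\to\W\to\X
\]
such that $\W\to\X$ is finite and flat of degree two, $\Y\to\W$ is an isomorphism
on generic fibers, and $\Y$ is smooth and projective over $R$ with geometrically
connected fibers.
\end{BigThm}

A simultaneous resolution is projective over the completed local ring of each
singular point, so it comes from a divisor class $M$ of that ring. Although $M$
need not extend to $\X$, we show that the rank two module $M\oplus M^\vee$ does.
The scheme $\W$ is a spectral cover, in the sense of \cite{BNR}, that separates the
two summands.

\subsection{The criterion for surfaces}

Theorems \ref{Big A} and \ref{Big B} lead to a solution of the problem for all
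surfaces in residue characteristic zero. This is Theorem \ref{Thm:criterion} below.

\begin{BigThm}\label{Big C}
Assume $\mathrm{char}(k)=0$, and let $X$ be a smooth projective surface over $K$.
If one of the following conditions holds potentially, then all of them do.
\begin{enumerate}
\item
There is a dominant rational map $Y\dashrightarrow X$, where $Y$ is a variety of
any dimension with good reduction.
\item
The surface $X$ is birational to a smooth projective surface with log terminal
reduction.
\item
The surface $X$ is birational to a smooth projective surface that has a finite flat
cover with good reduction.
\end{enumerate}
\end{BigThm}

If $X$ is of general type, the conditions say that its stable limit, in the sense
of Koll\'ar and Shepherd-Barron \cite{KSB}, is normal with quotient singularities.
If $X$ is an Enriques surface, they say that the monodromy on $H^2$ of its K3 cover
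is finite. Both statements are proved in Section \ref{ss:consequences}.

The earlier results nearest to Theorem \ref{Big C} are the theorem on curves
recalled above, and the good reduction criteria for K3 surfaces of Matsumoto
\cite{matsumoto}, Liedtke-Matsumoto \cite{LM}, and Chiarellotto-Lazda-Liedtke
\cite{CLL}. The smooth models in those criteria are algebraic spaces. We know of no
earlier result of this kind that applies to all surfaces.

Serre \cite[\S 12]{serre} asked whether a pure motive with unramified $\ell$-adic
realization has good reduction. The rational Chow motive of a smooth projective
variety is a summand of that of any smooth finite cover. Hence the motives of the
surfaces in Theorems \ref{Big B} and \ref{Big C} are potentially cut out of
varieties with good reduction. We do not answer Serre's question in general. In
fact our criterion shows that it cannot be answered by constructing covers: there
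are surfaces in $\mathbb{P}^3$ with finite monodromy that are not potentially
dominated by any variety with good reduction (Remark \ref{Rem:E12}).

\subsection{Notation}\label{ss:notation}

A \emph{variety} over $K$ is smooth, projective, and geometrically connected. A
\emph{model} of $X$ is a flat projective $R$-scheme $\X$ with generic fiber $X$. Its
special fiber is denoted $X_k$. If $M$ is a reflexive sheaf of rank one on a normal
scheme, $M^{[n]}$ is its $n$-th reflexive power.

Our terminology for singularities of pairs is that of \cite{KM}. When
$\mathrm{char}(k)=0$ we apply the basic results of that book to schemes of finite
type over $R$; the vanishing theorems needed in this setting are in
\cite{murayama}. In particular we use adjunction and its inverse
\cite[Theorem 5.50 and Proposition 5.51]{KM}: if $\X$ is a normal model with
$K_{\X/R}$ $\Q$-Cartier, then $X_k$ is normal and klt if and only if the pair
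$(\X,X_k)$ is plt. In that case $X_k$ is irreducible, as it is connected and normal.
Log terminal reduction is preserved by finite extensions of $K$, which do not change
the special fiber.

\section{Descent of log terminal reduction}

In this section we assume $\mathrm{char}(k)=0$, and prove Theorem \ref{Big A}.

\subsection{Minimal models}

\begin{Def}
A \emph{minimal lc model} of $X$ is a normal model $\X$ such that $X_k$ is reduced,
$(\X,X_k)$ is log canonical, and $K_{\X/R}$ is semiample.
\end{Def}

\begin{Thm}[Koll\'ar-Nicaise-Xu {\cite[Theorem 2]{KNX}}]\label{Thm:KNX}
If $K_X$ is semiample, then $X$ has a minimal lc model after a finite extension of
$K$.
\end{Thm}

\subsection{Weights of pluricanonical forms}

Let $F$ be the function field of a variety of dimension $n$ over $K$. A
\emph{vertical divisor} of $F$ is an irreducible component $E$ of the special fiber
of some normal, flat, proper $R$-scheme $\X'$ with function field $F$. We identify
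two vertical divisors if they define the same valuation $\ord_E$, and we set
$N_E=\ord_E(t)$.

Let $\theta$ be a nonzero element of $(\Omega^n_{F/K})^{\otimes m}$. Near the
generic point of $E$ we view $\theta$ as a rational section of the line bundle
\[
\omega_{\X'/R}(E-N_EE)^{\otimes m}.
\]
Define $w(\theta,E)$ to be its order along $E$, divided by $N_E$. This depends only
on $\theta$ and on the valuation. Up to an additive constant it is the weight of
\cite{KS,MN}.

Suppose $\X$ is a normal model with function field $F$, such that $X_k$ is reduced
and $mK_{\X/R}$ is Cartier. Let $A_\X(E)$ be the log discrepancy of $E$ with respect
to $(\X,X_k)$, and let $\dv_\X(\theta)$ be the divisor of $\theta$ as a rational
section of $\omega_{\X/R}^{[m]}$. We may choose $\X'$ to admit a morphism
$h:\X'\to\X$. Near the generic point of $E$ we then have
\[
K_{\X'/R}+E=h^*(K_{\X/R}+X_k)+A_\X(E)E,\qquad h^*X_k=N_EE.
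\]
Therefore
\begin{equation}\label{weight}
w(\theta,E)=\frac{\ord_E(\dv_\X(\theta))+mA_\X(E)}{N_E}.
\end{equation}

The invariance of weights under tame covers is known; see \cite{temkin}. We include
the short argument in the case we need.

\begin{Lem}\label{Lem:hurwitz}
Let $F'/F$ be a finite extension of function fields of varieties over $K$.
Restriction of valuations defines a surjection from the vertical divisors of $F'$
to those of $F$. If $E'$ lies over $E$, then $w(\theta,E')=w(\theta,E)$.
\end{Lem}

\begin{proof}
The restriction of $\ord_{E'}$ to $F$ is a discrete valuation, positive on $t$, whose
residue field has transcendence degree $n$ over $k$. By Zariski's lemma
\cite[Lemma 2.45]{KM} it is a multiple of $\ord_E$ for a vertical divisor $E$.
Conversely, given $E\subset\X'$, let $f:\Y'\to\X'$ be the normalization in $F'$. The
vertical divisors above $E$ are the components of $f^{-1}(E)$.

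Let $e$ be the ramification index of $f$ along $E'$. The residue characteristic is
zero, so near the generic point of $E'$ the Hurwitz formula reads
\[
K_{\Y'/R}+E'=f^*(K_{\X'/R}+E).
\]
Also $N_{E'}E'=f^*(N_EE)$ there. Thus the order of $\theta$ and the multiplicity
$N_E$ are both multiplied by $e$.
\end{proof}

\begin{Lem}\label{Lem:unique}
Let $\Y$ be a normal model of $Y$ such that $(\Y,Y_k)$ is plt, and let $\theta$ be a
nonzero regular pluricanonical form on $Y$. Then
\[
w(\theta,E)>w(\theta,Y_k)
\]
for every vertical divisor $E\neq Y_k$.
\end{Lem}

\begin{proof}
After replacing $\theta$ by a power, we may assume that it is an $m$-canonical form
with $mK_{\Y/R}$ Cartier. As $\theta$ is regular on $Y$ and $Y_k$ is integral,
\[
\dv_\Y(\theta)=cY_k+H,
\]
where $c=w(\theta,Y_k)$ and $H$ is an effective Cartier divisor. By (\ref{weight}),
\[
w(\theta,E)=c+\frac{\ord_E(H)+mA_\Y(E)}{N_E}.
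\]
If $E\neq Y_k$ then $E$ is exceptional over $\Y$, and so $A_\Y(E)>0$.
\end{proof}

\subsection{The descent theorem}\label{ss:descent}

\begin{Thm}\label{Thm:descent}
Let $f:Y\dashrightarrow X$ be a dominant rational map of varieties of positive
dimension, and suppose $Y$ has log terminal reduction. If $\X$ is any minimal lc
model of $X$, then $(\X,X_k)$ is plt.
\end{Thm}

\begin{proof}
Fix a normal model $\Y\subset\mathbb{P}^N_R$ of $Y$ with $(\Y,Y_k)$ plt. We first
reduce to the case $\dim Y=\dim X$. The hyperplanes over $R$ whose reductions lie in
a given nonempty open set are Zariski dense among the hyperplanes over $K$. So we
may choose a hyperplane that is general on both fibers. Suppose $\dim Y>\dim X$. The
corresponding section of $Y$ is then smooth, geometrically connected, and dominates
$X$. The section of $Y_k$ is normal and klt by Bertini's theorem
\cite[Lemma 5.17]{KM}. The section of $\Y$ is flat with normal fibers, hence normal,
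and its canonical class is $\Q$-Cartier by adjunction. We replace $\Y$ by this
section and repeat.

Now assume $\dim Y=\dim X$. Let $E_0$ be the vertical divisor of $K(X)$ below $Y_k$.
We claim that every vertical divisor $E$ with $A_\X(E)=0$ is equal to $E_0$.

Choose $m>0$ so that $\omega_{\X/R}^{[m]}$ is invertible and globally generated, and
choose a global section $\theta$ that does not vanish at the center of $E$ on $\X$.
As $(\X,X_k)$ is log canonical, (\ref{weight}) gives
\[
w(\theta,E)=0\le w(\theta,E_0).
\]
The form $f^*\theta$ is nonzero. It is regular on $Y$, because $Y$ is smooth and $f$
is defined outside a subset of codimension two. Let $E'$ be a vertical divisor of
$K(Y)$ above $E$. By Lemma \ref{Lem:hurwitz},
\[
w(f^*\theta,E')\le w(f^*\theta,Y_k).
\]
Lemma \ref{Lem:unique} forces $E'=Y_k$, and hence $E=E_0$.

Every component of $X_k$ has log discrepancy zero. Thus $X_k=E_0$, and every other
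vertical divisor has positive log discrepancy. A divisor over $\X$ that dominates
$\Spec(R)$ has positive log discrepancy because $X$ is smooth. Therefore $(\X,X_k)$
is plt.
\end{proof}

Theorem \ref{Big A} follows from Theorems \ref{Thm:KNX} and \ref{Thm:descent}.

\section{Double covers and simultaneous resolutions}

In this section $k$ and $K$ have arbitrary characteristic. Let $\X$ be a flat
projective $R$-scheme whose generic fiber is smooth, and whose special fiber is a
normal integral surface. Then $\X$ is normal, and is smooth over $R$ outside the
finite set $\Sigma$ of singular points of $X_k$. Fix a very ample line bundle
$\co(1)$ on $\X$.

For $x\in\Sigma$ let $A_x$ be the completed local ring of $\X$ at $x$, with maximal
ideal $\m_x$. By excellence, $A_x$ and $A_x/tA_x$ are normal domains, and
\[
U_x=\Spec(A_x)\smallsetminus\{\m_x\}
\]
is regular. Reflexive $A_x$-modules of rank one are therefore the same as line
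bundles on $U_x$.

\subsection{Local resolutions}

\begin{Def}
A reflexive $A_x$-module $M$ of rank one is \emph{resolving} if the algebra
$\bigoplus_{n\ge0}M^{[n]}$ is finitely generated, and the fiber over $\Spec(k)$ of
the $R$-scheme $\Proj\bigoplus_{n\ge0}M^{[n]}$ is regular.
\end{Def}

\begin{Lem}\label{Lem:resolving}
Suppose $X_k$ has only rational double points. After a finite extension of $K$,
there is for each $x\in\Sigma$ a reflexive $A_x$-module $M_x$ of rank one such that
both $M_x$ and $M_x^\vee$ are resolving.
\end{Lem}

\begin{proof}
By Artin's theorem \cite{artin}, after a finite extension of $K$ there is an
algebraic space $\widetilde\X$, smooth over $R$, with a proper morphism
$\widetilde\X\to\X$ that is an isomorphism outside $\Sigma$ and is the minimal
resolution on special fibers. Let $S$ be its base change to $\Spec(A_x)$. The fiber
$C\subset S$ over $\m_x$ is a proper curve, and $S\smallsetminus C=U_x$.

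An ample line bundle on $C$ lifts to every infinitesimal neighborhood of $C$, as the
obstructions lie in $H^2$ of a curve. By Grothendieck's existence theorem it lifts
to a line bundle $\mathcal{L}$ on $S$, which is ample over $A_x$. Set
$M_x=\Gamma(U_x,\mathcal{L})$. The curve $C$ has codimension two in the regular
scheme $S$, so
\[
\Gamma(S,\mathcal{L}^n)=\Gamma(U_x,\mathcal{L}^n)=M_x^{[n]}.
\]
Hence $S=\Proj\bigoplus M_x^{[n]}$, and $M_x$ is resolving.

For the dual we use the involution that appears in the construction of flops
\cite{kollar-flops}. A rational double point is a hypersurface singularity of
multiplicity two. By Weierstrass preparation,
\[
A_x\iso R[[y,z]][w]/(w^2+\alpha w+\beta)
\]
for some $\alpha,\beta\in R[[y,z]]$. Let $\iota$ be the $R$-automorphism
$w\mapsto-\alpha-w$. If $D$ is a Weil divisor on $\Spec(A_x)$, then $D+\iota^*D$ is
the pullback of the pushforward of $D$ to $\Spec R[[y,z]]$. That ring is factorial,
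so $D+\iota^*D$ is principal. Thus $M_x^\vee\iso\iota^*M_x$, which is resolving.
\end{proof}

\subsection{A sheaf of rank two}

In this subsection and the next, the singularities of $X_k$ are arbitrary normal
singularities. For each $x\in\Sigma$ fix a reflexive $A_x$-module $M_x$ of rank one.

It is a familiar device to realize a module over a completed isolated singularity as
a summand of a syzygy of a module that is visibly algebraic; see
\cite[Appendix A]{KMV}. We need to control the complementary summand as well.

\begin{Lem}\label{Lem:syzygy}
For each $x\in\Sigma$ there is an ideal $I_x\subset A_x$ with $A_x/I_x$ finite over
$R$, and an exact sequence
\[
0\to M_x\oplus M_x^\vee\to A_x^3\to I_x\to0.
\]
\end{Lem}

\begin{proof}
We drop the subscript $x$. Let $U_0\subset U$ be the closed subscheme $t=0$. It is
integral of dimension one, so a nonzero section of a line bundle on $U_0$ has
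finitely many zeros.

The modules $M$ and $M^\vee$ generate the corresponding line bundles on $U$. As $k$
is infinite, each contains an element that vanishes at no point of a given finite
subset of $U_0$. We may therefore choose successively
\[
\mu_1,\mu_2\in M,\qquad\nu_1,\nu_2\in M^\vee
\]
whose zero sets on $U_0$ are finite and pairwise disjoint. Every prime divisor of
$\Spec(A)$ meets $U_0$, for dimension reasons. Hence no two of the four zero
divisors on $U$ have a common component.

Let $I$ be the image of the map $A^3\to A$ given by
\[
(a,b,c)\mapsto a\,\mu_1\nu_1+b\,\mu_1\nu_2+c\,\mu_2\nu_1.
\]
The three products have no common zero on $U_0$, since $\mu_2\nu_1$ is nonzero where
$\mu_1$ vanishes, and $\mu_1\nu_2$ is nonzero where $\nu_1$ vanishes. So $A/(I,t)$
has finite length. By completeness, $A/I$ is finite over $R$.

The map $M\oplus M^\vee\to A^3$ defined by
\[
(\mu,\nu)\mapsto(-\mu\nu_2-\mu_2\nu,\ \mu\nu_1,\ \mu_1\nu)
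\]
is injective, and lands in the kernel. Conversely, let $(a,b,c)$ be in the kernel. At
the generic point of a component of $\dv(\nu_1)$ the function $\mu_1\nu_2$ is a
unit, so $\nu_1$ divides $b$ there. The rational section $\mu=b/\nu_1$ of $M$ is thus
regular in codimension one, and lies in $M$. In the same way $\nu=c/\mu_1$ lies in
$M^\vee$. Dividing the relation by $\mu_1\nu_1$ gives $a=-\mu\nu_2-\mu_2\nu$.
\end{proof}

\begin{Prop}\label{Prop:sheaf}
There is a reflexive sheaf $\E$ of rank two on $\X$, locally free outside $\Sigma$,
such that $\E\otimes A_x\iso M_x\oplus M_x^\vee$ for every $x\in\Sigma$.
\end{Prop}

\begin{proof}
Set $Z=\bigsqcup_x\Spec(A_x/I_x)$. As $Z$ is finite over $R$, the natural morphism
$Z\to\X$ is finite. It is a closed immersion modulo $t$, and hence a closed immersion
by Nakayama's lemma. Let $\mathcal{I}$ be its ideal sheaf. The ring
$\co_{\X,x}/\mathcal{I}_x=A_x/I_x$ is already complete, so $\mathcal{I}A_x=I_x$. In
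particular $\mathcal{I}_x$ is generated by three elements.

For large $d$ the sheaf $\mathcal{I}(d)$ is globally generated, and its sections
surject onto $\bigoplus_{x\in\Sigma}\mathcal{I}(d)\otimes k(x)$. Choose three sections
whose images in $H^0(\X,\mathcal{I}(d))\otimes_Rk$ are general. They generate
$\mathcal{I}(d)$ at the points of $\Sigma$. They have no common zero on the surface
$X_k\smallsetminus\Sigma$, along which $\mathcal{I}$ is the unit ideal. Thus they
define a map
\[
\co(-d)^3\to\mathcal{I}
\]
that is surjective along $X_k$, and so surjective everywhere by properness.

Let $\E$ be the kernel. It is reflexive of rank two, and locally free outside $Z$.
Over a local ring, two surjections from the same finite free module onto a given
module differ by an automorphism of the source. Lemma \ref{Lem:syzygy} therefore
gives $\E\otimes A_x\iso M_x\oplus M_x^\vee$. This module is locally free on $U_x$.
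Every point of $Z\smallsetminus\Sigma$ is in the image of some $U_x$, so $\E$ is
locally free at these points as well, by faithful flatness.
\end{proof}

\subsection{The spectral cover}

\begin{Prop}\label{Prop:spectral}
There are a finite flat morphism $p:\W\to\X$ of degree two, with $\W$ normal and
$W_k$ connected, and a reflexive sheaf $\mathcal{M}$ of rank one on $\W$, having the
following properties.
\begin{enumerate}
\item
The scheme $\W$ is smooth over $R$ outside $p^{-1}(\Sigma)$.
\item
The morphism $p$ is \'etale above $\Sigma$. The completed stalks of $\mathcal{M}$ at
the two points above $x\in\Sigma$ are isomorphic to $M_x$ and $M_x^\vee$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\E$ be as in Proposition \ref{Prop:sheaf}, and set
$\mathcal{H}=\mathcal{E}nd(\E)$. Trivialize $\co(1)$ at the points of $\Sigma$. Let
\[
\epsilon_x\in\mathcal{H}\otimes A_x=\End(M_x\oplus M_x^\vee)
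\]
be the projection onto $M_x$, and let $\m_\Sigma$ be the ideal sheaf of $\Sigma$. Fix
$e>0$ so large that $\m_\Sigma\mathcal{H}(e-1)$ is globally generated and
$H^1(\X,\m_\Sigma\mathcal{H}(e))=0$. Then the sections
$\phi\in H^0(\X,\mathcal{H}(e))$ satisfying
\begin{equation}\label{congruence}
\phi\equiv\epsilon_x\pmod{\m_x(\mathcal{H}\otimes A_x)}\quad
\mbox{for all }x\in\Sigma
\end{equation}
form a coset of $V=H^0(\X,\m_\Sigma\mathcal{H}(e))$. As $\co(1)$ is very ample,
$V\otimes_Rk$ surjects onto the $1$-jets of $\mathcal{H}(e)|_{X_k}$ at every closed
point of $X_k\smallsetminus\Sigma$.

The trace and determinant of such a $\phi$ are defined outside $\Sigma$, and extend
to $\X$ by normality. Let $\W$ be the subscheme of the total space of $\co(e)$
defined by
\begin{equation}\label{char poly}
T^2-\tr(\phi)T+\det(\phi)=0.
\end{equation}
It is finite and flat of degree two over $\X$. By (\ref{congruence}), the polynomial
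(\ref{char poly}) is congruent to $T^2-T$ modulo $\m_x$. Hence $p$ is \'etale above
$\Sigma$.

We claim that $W_k$ is smooth above $X_k\smallsetminus\Sigma$ when $\phi$ is general
modulo $tV$. Let $z$ be a closed point of $X_k\smallsetminus\Sigma$. After choosing
local coordinates and trivializations, the $1$-jet of $\phi$ at $z$ is a triple of
$2\times2$ matrices $(\phi_0,\phi_1,\phi_2)$, consisting of the value and the two
partial derivatives. Differentiating $\det(T-\phi)$ shows that $(z,\tau)$ is a
singular point of $W_k$ exactly when $B=\tau-\phi_0$ satisfies
\[
\det(B)=\tr(B)=0,\qquad
\tr(\mathrm{adj}(B)\phi_1)=\tr(\mathrm{adj}(B)\phi_2)=0.
\]
If $B=0$ then $\phi_0$ is scalar, which is a condition of codimension three. If
$B\neq0$ then $B$ is nilpotent. The pairs $(\tau,B)$ of this kind form a variety of
dimension three, while $\phi_0$ ranges over a space of dimension four. For each such
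pair, the last two equations are independent linear conditions on $(\phi_1,\phi_2)$.
Thus, in every characteristic, the jets that produce a singular point above $z$ lie
in a set of codimension at least three. As $z$ moves in a surface, a general $\phi$
has no such jet. This proves the claim.

Fix such a $\phi$. By flatness, $\W$ is smooth over $R$ along
$W_k\smallsetminus p^{-1}(\Sigma)$. A point of the generic fiber specializes either
to this set or to $p^{-1}(\Sigma)$. In the second case $p$ is \'etale at the point,
and $X$ is smooth. This proves (1), and shows that $\W$ is normal. The discriminant
of (\ref{char poly}) is a section of the ample bundle $\co(2e)$, so it vanishes
somewhere on $X_k$. Therefore $W_k$ is connected, and $\W$ is integral.

By the Cayley-Hamilton theorem, $\phi:\E(-e)\to\E$ makes $\E$ a module over
$p_*\co_\W=\co\oplus\co(-e)$. Thus $\E=p_*\mathcal{M}$ for a coherent sheaf
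$\mathcal{M}$ on $\W$. As $\E$ is reflexive of rank two, $\mathcal{M}$ is reflexive of
rank one.

It remains to compute the completed stalks. By Hensel's lemma (\ref{char poly}) has
roots $\tau_0,\tau_1\in A_x$, congruent to $0$ and $1$. The completed stalks of
$\mathcal{M}$ above $x$ are the image and the kernel of the idempotent
\[
\epsilon'=(\phi-\tau_0)/(\tau_1-\tau_0)\in\End(M_x\oplus M_x^\vee).
\]
By (\ref{congruence}), $\epsilon'$ is congruent to $\epsilon_x$ modulo $\m_x$. The
endomorphism
\[
g=\epsilon_x\epsilon'+(1-\epsilon_x)(1-\epsilon')
\]
is congruent to $1$, hence invertible, and satisfies $g\epsilon'=\epsilon_xg$. It
carries the image and the kernel of $\epsilon'$ isomorphically onto $M_x$ and
$M_x^\vee$.
\end{proof}

\subsection{The projective resolution}

\begin{Thm}\label{Thm:double}
Suppose $X_k$ has only rational double points. After a finite extension of $K$ there
are a finite flat double cover $p:\W\to\X$ and a morphism $\Y\to\W$, an isomorphism
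outside $p^{-1}(\Sigma)$, such that $\Y$ is smooth and projective over $R$ with
geometrically connected fibers.
\end{Thm}

\begin{proof}
Extend $K$ and choose the modules $M_x$ as in Lemma \ref{Lem:resolving}. Let $\W$ and
$\mathcal{M}$ be given by Proposition \ref{Prop:spectral}, and consider the graded
$\co_\W$-algebra
\[
\mathcal{A}=\bigoplus_{n\ge0}\mathcal{M}^{[n]}.
\]
Outside $p^{-1}(\Sigma)$ the scheme $\W$ is regular, so $\mathcal{M}$ is invertible
and $\mathcal{A}$ is generated in degree one. Reflexive powers commute with flat base
change. Over the completed local ring at a point above $x$, the algebra $\mathcal{A}$
therefore becomes $\bigoplus M_x^{[n]}$ or $\bigoplus(M_x^\vee)^{[n]}$. Both are
finitely generated, and so $\mathcal{A}$ is finitely generated by faithful flatness.

Set $\Y=\Proj_\W\mathcal{A}$. It is flat and projective over $R$, and $\Y\to\W$ is an
isomorphism outside $p^{-1}(\Sigma)$. As $M_x$ and $M_x^\vee$ are resolving, $Y_k$ is
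regular at the points above $\Sigma$. It is regular elsewhere by Proposition
\ref{Prop:spectral}. Hence $\Y$ is smooth over $R$. The morphism $\Y\to\W$ is
birational with normal target, so it has connected fibers. Thus $Y_k$ is connected,
and by smoothness so is the geometric generic fiber.
\end{proof}

\begin{Rem}
Suppose $X$ is a K3 surface with a smooth proper model in algebraic spaces. By
\cite[Theorem 1.3]{LM} it has a projective model whose special fiber has only
rational double points. So, in any characteristic, $X$ potentially has a double
cover with a smooth projective model.
\end{Rem}

\section{Surfaces in residue characteristic zero}

In this section we again assume $\mathrm{char}(k)=0$. We prove Theorem \ref{Big C},
and then make its conditions explicit in three situations.

\subsection{The criterion}

\begin{Prop}\label{Prop:cover}
Let $\X$ be a normal model of a surface $X$ such that $(\X,X_k)$ is plt, and let
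$r>0$ be such that $rK_{\X/R}$ is Cartier. After a finite extension of $K$ there are
a surface $Y$ with a smooth model $\Y$, and a surjective morphism $\Y\to\X$ that is
finite and flat of degree $2r$ on generic fibers.
\end{Prop}

\begin{proof}
Let $\Sigma$ be the singular set of $X_k$, and set $\mathcal{N}=\omega_{\X/R}(e)$ with
$e$ so large that the line bundle $\mathcal{N}^{[r]}$ is very ample. By Bertini's
theorem there is a section $s$ of $\mathcal{N}^{[r]}$ whose zero scheme misses
$\Sigma$ and is smooth over $R$. Let
\[
\X'=\Spec_\X\Big(\bigoplus_{i=0}^{r-1}\mathcal{N}^{[-i]}\Big)
\]
be the cyclic cover defined by $s$.

Outside $\Sigma$ this cover has local equation $T^r=s$, so $\X'$ is smooth over $R$
there. Its structure sheaf is a sum of reflexive sheaves, so $\X'$ is normal. The
cover is totally ramified along $\dv(s)$, so its geometric fibers over $\Spec(R)$ are
connected.

Over a punctured neighborhood of $\Sigma$ the cover is \'etale, and the tautological
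$r$-th root of $s$ trivializes the pullback of $\mathcal{N}$. Hence $K_{\X'/R}$ is
Cartier, and $(\X',X'_k)$ is plt by \cite[Proposition 5.20]{KM}. By adjunction,
$X'_k$ is a normal klt surface whose canonical class is Cartier. Its singularities
are therefore canonical, that is, rational double points. Now apply Theorem
\ref{Thm:double} to $\X'$.
\end{proof}

\begin{Thm}\label{Thm:criterion}
For a surface $X$ over $K$, the three conditions of Theorem \ref{Big C}, each
understood potentially, are equivalent.
\end{Thm}

\begin{proof}
Proposition \ref{Prop:cover} shows that (2) implies (3), and clearly (3) implies (1).

Assume (1). We extend $K$ freely. By the classification of surfaces, $X$ is
birational either to a surface with semiample canonical bundle, or to
$B\times\mathbb{P}^1$ for a curve $B$. In the first case (2) follows from Theorem
\ref{Big A}. In the second case it suffices to show that $B$ has potentially good
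reduction. This is clear if $B$ has genus zero. Otherwise $K_B$ is semiample, and we
apply Theorem \ref{Big A} to the composite $Y\dashrightarrow X\dashrightarrow B$.
\end{proof}

\subsection{Consequences}\label{ss:consequences}

For brevity, call a variety \emph{well dominated} if it is potentially the target of
a dominant rational map from a variety with good reduction.

\begin{Cor}
A surface of general type is well dominated if and only if its stable limit is normal
with quotient singularities.
\end{Cor}

\begin{proof}
After extending $K$ and passing to a birational surface, we may assume that $X$ is
minimal and has a minimal lc model $\X$. The stable limit is the special fiber of the
relative canonical model $\X^c$ of $\X$. The birational morphism $\X\to\X^c$ is
crepant, so $(\X,X_k)$ and $(\X^c,X_k^c)$ have the same log discrepancies. Each pair is
plt exactly when there is only one vertical divisor of log discrepancy zero. Thus
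$X_k^c$ is normal with quotient singularities if and only if $(\X,X_k)$ is plt. The
claim now follows from Theorem \ref{Thm:descent} and Proposition \ref{Prop:cover}.
\end{proof}

\begin{Cor}
An Enriques surface is well dominated if and only if the Galois action on the second
$\ell$-adic cohomology of its K3 cover has finite image.
\end{Cor}

\begin{proof}
Let $\widetilde X\to X$ be the K3 cover. If the action has finite image, then by
\cite[Theorem 1.3]{LM} the surface $\widetilde X$ potentially has a projective model
whose special fiber has only rational double points. (The semistable reduction
hypothesis of that theorem holds in residue characteristic zero.) By Theorem
\ref{Thm:double}, both $\widetilde X$ and $X$ are well dominated.

Conversely, let $Y\dashrightarrow X$ be dominant, where $Y$ has good reduction. By
purity, $\widetilde X\to X$ pulls back to a finite \'etale cover of $Y$. By
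Grothendieck's specialization theorem for the fundamental group, this cover extends
to an \'etale cover of the smooth model after a finite extension of $K$. So
$\widetilde X$ is well dominated. By Theorem \ref{Thm:criterion}, after extending $K$
some blow-up of $\widetilde X$ has a finite cover with good reduction. The cohomology
of $\widetilde X$ injects into that of this cover, on which the Galois action is
trivial.
\end{proof}

\begin{Cor}\label{Cor:gorenstein}
Let $\X$ be a model of a surface $X$. Suppose $X_k$ is normal, Gorenstein, and not
birationally ruled. Then $X$ is well dominated if and only if $X_k$ has only rational
double points.
\end{Cor}

\begin{proof}
One implication is Theorem \ref{Thm:double}. Suppose $X$ is well dominated. After
extending $K$, there is a surface $X'$ birational to $X$ with a normal model $\X'$ such
that $(\X',X_k')$ is plt. Let $\Y\to\X'$ be as in Proposition \ref{Prop:cover}, so that
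$Y_k$ lies above $X_k'$.

Let $E$ be a vertical divisor of $K(Y)$ above $X_k$. If $E\neq Y_k$, then $E$ is
exceptional over the regular scheme $\Y$, and is birationally ruled by Abhyankar's
theorem \cite[VI.1.2]{kollar-curves}. Then $X_k$ is uniruled, hence birationally
ruled, contrary to hypothesis. So $E=Y_k$, and the surfaces $X_k$ and $X_k'$ are
birational.

Let $\rho:S\to X_k$ be a resolution. Quotient singularities are rational, so
\[
\chi(\co_S)=\chi(\co_{X'_k})=\chi(\co_{X'})=\chi(\co_X)=\chi(\co_{X_k}).
\]
The Leray spectral sequence now gives $R^1\rho_*\co_S=0$. Thus the singularities of
$X_k$ are rational and Gorenstein, and so are rational double points.
\end{proof}

\begin{Rem}\label{Rem:E12}
Finite monodromy does not imply that a surface is well dominated, even if the surface
is simply connected. Take $k=\mathbb{C}$. For large $d$ there is a surface
$\{F=0\}\subset\mathbb{P}^3$ of degree $d$ whose only singular point has local equation
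$y^2+z^3+w^7=0$. This singularity has geometric genus one. A resolution therefore has
$p_g\ge\binom{d-1}{3}-1$, and is not ruled. Let $X$ be defined by $F+tG=0$, with $G$
general of degree $d$.

The monodromy on the cohomology of the Milnor fiber has order $42$, and does not have
$1$ as an eigenvalue in degree two. By the vanishing cycle sequence, the monodromy on
$H^2(X)$ is finite. But $X$ is not well dominated, by Corollary \ref{Cor:gorenstein}.
\end{Rem}

\begin{Rem}
Theorem \ref{Big C} does not extend as stated to dimension three. Take
$k=\mathbb{C}$, and complete a Lefschetz pencil of quintic threefolds at a nodal
fiber. The generic fiber $X$ has log terminal reduction, and the monodromy on $H^3(X)$
is infinite. For an embedding $K\subset\mathbb{C}$, the Hodge structure $H^3(X)$ is that
of a very general member of a Lefschetz pencil, and is simple. A dominant rational map
$Y\dashrightarrow X$ induces a map $H^3(X)\to H^3(Y)$ that is nonzero on $H^{3,0}$, and
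so is injective. Hence $X$ is not well dominated.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{artin}
M.~Artin.
\newblock Algebraic construction of Brieskorn's resolutions.
\newblock {\em J. Algebra}, 29:330--348, 1974.

\bibitem{BNR}
A.~Beauville, M.~S. Narasimhan, and S.~Ramanan.
\newblock Spectral curves and the generalised theta divisor.
\newblock {\em J. Reine Angew. Math.}, 398:169--179, 1989.

\bibitem{CLL}
B.~Chiarellotto, C.~Lazda, and C.~Liedtke.
\newblock A N\'eron-Ogg-Shafarevich criterion for K3 surfaces.
\newblock {\em Proc. Lond. Math. Soc.}, 119:469--514, 2019.

\bibitem{KMV}
B.~Keller, D.~Murfet, and M.~Van den Bergh.
\newblock On two examples by Iyama and Yoshino.
\newblock {\em Compos. Math.}, 147:591--612, 2011.

\bibitem{kollar-flops}
J.~Koll\'ar.
\newblock Flops.
\newblock {\em Nagoya Math. J.}, 113:15--36, 1989.

\bibitem{kollar-curves}
J.~Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}.
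\newblock Springer-Verlag, Berlin, 1996.

\bibitem{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, Cambridge, 1998.

\bibitem{KNX}
J.~Koll\'ar, J.~Nicaise, and C.~Xu.
\newblock Semi-stable extensions over 1-dimensional bases.
\newblock {\em Acta Math. Sin. (Engl. Ser.)}, 34:103--113, 2018.

\bibitem{KSB}
J.~Koll\'ar and N.~I. Shepherd-Barron.
\newblock Threefolds and deformations of surface singularities.
\newblock {\em Invent. Math.}, 91:299--338, 1988.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman.
\newblock Affine structures and non-Archimedean analytic spaces.
\newblock In {\em The unity of mathematics}, volume 244 of {\em Progr. Math.}, pages
321--385. Birkh\"auser, Boston, 2006.

\bibitem{LM}
C.~Liedtke and Y.~Matsumoto.
\newblock Good reduction of K3 surfaces.
\newblock {\em Compos. Math.}, 154:1--35, 2018.

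\bibitem{LL}
Q.~Liu and D.~Lorenzini.
\newblock Models of curves and finite covers.
\newblock {\em Compos. Math.}, 118:61--102, 1999.

\bibitem{matsumoto}
Y.~Matsumoto.
\newblock Good reduction criterion for K3 surfaces.
\newblock {\em Math. Z.}, 279:241--266, 2015.

\bibitem{murayama}
T.~Murayama.
\newblock Relative vanishing theorems for $\mathbf{Q}$-schemes.
\newblock {\em Algebr. Geom.}, 12:84--144, 2025.

\bibitem{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise.
\newblock Weight functions on non-Archimedean analytic spaces and the
Kontsevich-Soibelman skeleton.
\newblock {\em Algebr. Geom.}, 2:365--404, 2015.

\bibitem{serre}
J.-P. Serre.
\newblock Propri\'et\'es conjecturales des groupes de Galois motiviques et des
repr\'esentations $\ell$-adiques.
\newblock In {\em Motives}, volume 55, part 1, of {\em Proc. Sympos. Pure Math.}, pages
377--400. Amer. Math. Soc., Providence, RI, 1994.

\bibitem{ST}
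J.-P. Serre and J.~Tate.
\newblock Good reduction of abelian varieties.
\newblock {\em Ann. of Math. (2)}, 88:492--517, 1968.

\bibitem{temkin}
M.~Temkin.
\newblock Metrization of differential pluriforms on Berkovich analytic spaces.
\newblock In {\em Nonarchimedean and tropical geometry}, Simons Symposia, pages
195--285. Springer, 2016.

\end{thebibliography}

\end{document}
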